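# The derivative of two Denjoy–Tichy–Uitz functions: irrationality of the critical constant and dimension of the exceptional sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Gayfulin found two sharp constants, $\varkappa_1=4$ and $\varkappa_2\approx13.05$, for the Denjoy–Tichy–Uitz functions with golden ratio parameters. The derivative at $x$ is infinite if a weighted mean of the partial quotients of $x$ is below $\varkappa_1$, and zero if it is above $\varkappa_2$. We prove that $\varkappa_2$ is irrational. We also find the exact asymptotics of the Hausdorff dimension of the set where either criterion fails when its constant is relaxed by $\varepsilon$. At $\varkappa_1$ the dimension is asymptotic to an explicit multiple of $\varepsilon\log(1/\varepsilon)$. At $\varkappa_2$ it is governed by the rational approximations to $\varkappa_2$ and satisfies no Hölder condition.

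**Keywords:** continued fraction, continuant, singular function, Hausdorff dimension.

## 1. Introduction

For $0<\lambda<1$, the function $g_\lambda$ of Denjoy [2] and Tichy and Uitz [18] is the continuous increasing function on $[0,1]$ with $g_\lambda(0)=0$, $g_\lambda(1)=1$ and
$$g_\lambda\Big(\frac{p+r}{q+s}\Big)=(1-\lambda)g_\lambda\Big(\frac pq\Big)+\lambda g_\lambda\Big(\frac rs\Big)$$
for all Farey neighbours $p/q<r/s$. The choice $\lambda=1/2$ gives Minkowski's function $?(x)$.

Put $\varphi=(1+\sqrt5)/2$, $\gamma=\log\varphi$ and $\tau=\varphi^{-2}$. We study $g=g_{1/\varphi}$ and $g_\tau(x)=1-g(1-x)$. For $x=[0;a_1,a_2,\dots]$, written $[a_1,a_2,\dots]$ below, consider the sums of $n$ terms
$$S_n=a_1+2a_2+a_3+2a_4+\cdots,\qquad S_n^\tau=2a_1+a_2+2a_3+a_4+\cdots .$$
Then (see [7])
$$g(x)=\sum_{n\ge1}(-1)^{n-1}\varphi^{1-S_n}.\tag{1}$$

## 2. A brief history of the problem

Paradís, Viader and Bibiloni [16] related $?'(x)$ to the mean of the partial quotients of $x$. The sharp constants are due to Dushistova and Moshchevitin [4], and remainder terms were studied in [3, 8]. For $g$ the corresponding result is the following.

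**Theorem A** (Gayfulin [7]). *There is an effectively computable constant $\varkappa_2\approx13.05$ such that, for irrational $x$:*

**(i)** *if $\limsup S_{2t}/t<4$, then $g'(x)=+\infty$;*

**(ii)** *if $\liminf S_{2t}/t>\varkappa_2$, then $g'(x)=0$.*

*Neither constant can be improved.*

In [7] the constant $\varkappa_2$ is the limit of a bisection algorithm, and sharpness is shown by periodic examples. This leaves open the arithmetic nature of $\varkappa_2$ and the size of the sets of counterexamples between the two constants.

Kesseböhmer and Stratmann [13] found the dimensions of the sets where $?'(x)$ is infinite or does not exist, with no condition on the mean; see also [17]. Variational formulas for level sets of averages of partial quotients appear in [5, 10]. Our Theorem 2 is a formula of this kind, and its method is standard.

Comparison of continuants by reflecting a segment goes back to Motzkin and Straus [15]. Reflections, unit variations and the hierarchy of blocks built from $(7,3)$ and $(7,4)$ are the tools of [7]. The maximality of balanced words, recovered in Corollary 5.4, is due to Jørgensen and Smith [11]; see also [6, 9, 12, 14], and [1] for the growth of Sturmian continuants. The idea of writing the entropy near an incommensurate ground state as a sum over a hierarchy of defects occurs in the physics paper [19].

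## 3. Statement of the main results

Write $\varkappa_2=13+2\rho$.

**Theorem 1.** *The constant $\varkappa_2$ is irrational. Moreover, there is $c>0$ such that $|q\rho-p|\ge c\,\varphi^{-\varkappa_2q}$ for all integers $p$ and $q\ge1$.*

Divide the irrationals with $\lim S_{2t}/t=\kappa$ into three sets $E_\infty(\kappa)$, $E_0(\kappa)$, $E_*(\kappa)$, according as $g'(x)=+\infty$, $g'(x)=0$, or neither holds. The exceptional sets for Theorem A are
$$\mathcal X_1(\kappa)=\{x:\ \limsup S_{2t}/t\le\kappa,\ \text{and }g'(x)=+\infty\text{ fails}\}\supset E_0(\kappa),$$
$$\mathcal X_2(\kappa)=\{x:\ \liminf S_{2t}/t\ge\kappa,\ \text{and }g'(x)=0\text{ fails}\}\supset E_\infty(\kappa).$$

A *word* of length $|w|=t$ is a sequence $w=(a_1,\dots,a_{2t})$ of $t$ pairs of positive integers. Let $\langle w\rangle$ be its continuant, and put $S(w)=S_{2t}$ and $\pi(w)=t^{-1}(S(w),2\log\langle w\rangle)$. For $\kappa,\chi>0$ define
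$$h(\kappa,\chi)=\lim_{\delta\to0}\limsup_{t\to\infty}\frac1t\log\#\{w:\ |w|=t,\ |\pi(w)-(\kappa,\chi)|<\delta\}.$$
Throughout, $\dim$ denotes Hausdorff dimension.

**Theorem 2.**

**(i)** *For $3<\kappa<\varkappa_2$, $\ \dim E_\infty(\kappa)=\sup_{\chi\ge\gamma\kappa}h(\kappa,\chi)/\chi>0$.*

**(ii)** *For $\kappa>4$, $\ \dim E_0(\kappa)=\sup_{\chi\le\gamma\kappa}h(\kappa,\chi)/\chi>0$.*

**(iii)** *For $4<\kappa<\varkappa_2$, $\ \dim E_*(\kappa)=h(\kappa,\gamma\kappa)/(\gamma\kappa)>0$.*

**Theorem 3.** *As $\varepsilon\to+0$,*
$$\dim\mathcal X_1(4+\varepsilon)\sim\dim E_0(4+\varepsilon)\sim\frac{\varepsilon\log(1/\varepsilon)}{8\log(1+1/\sqrt5)}.$$

The answer at $\varkappa_2$ needs more notation. Let $M(t,k)$ be the maximum of $\log\langle w\rangle$ over words made of $t-k$ pairs $A=(7,3)$ and $k$ pairs $B=(7,4)$. We shall see that $\beta(r)=\lim M(t,\lfloor rt\rfloor)/t$ exists and is concave on $[0,1]$. Using its left derivative, put
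$$\nu=\tfrac12\big(\gamma-\beta'_-(\rho)\big)=0.1073\ldots$$

Start from $[0/1,1/1]$ and repeatedly divide at the mediant, keeping the part that contains $\rho$. Let $[p'/q',p''/q'']$ be the interval after $n$ steps. Put $Q_n=q'+q''$, and let $\xi_n>\eta_n$ be the numbers $q'\rho-p'$ and $p''-q''\rho$ in decreasing order. Finally, set
$$H(a,b)=(a+b)\log(a+b)-a\log a-b\log b,$$
$$G(\xi,\eta,s)=H(s,\eta-s)+H(\eta-s,\xi-\eta+s),\qquad \Phi_n(\theta)=\max_{0\le s\le\min(\theta,\eta_n)}G(\xi_n,\eta_n,s).$$

**Theorem 4.** *As $\varepsilon\to+0$,*
$$\dim\mathcal X_2(\varkappa_2-\varepsilon)\sim\dim E_\infty(\varkappa_2-\varepsilon)\sim\frac{\Psi(\varepsilon)}{\gamma\varkappa_2},\qquad \Psi(\varepsilon)=\sum_{n\ge0}\Big(\Phi_n\Big(\frac{\nu\varepsilon}{49}\varphi^{\varkappa_2Q_n}\Big)-\Phi_n(0)\Big).$$

**Theorem 5.** *Let $f(\varepsilon)=\dim\mathcal X_2(\varkappa_2-\varepsilon)$. As $\varepsilon\to+0$:*

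**(i)** $\sqrt\varepsilon\ll f(\varepsilon)\le(1+o(1))\dfrac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}$;

**(ii)** $\limsup f(\varepsilon)\log(1/\varepsilon)=\limsup_{n\to\infty}Q_nH(\xi_n,\eta_n)\ge\frac12\log\frac{27}4$;

**(iii)** *$f(\varepsilon)\asymp1/\log(1/\varepsilon)$ if and only if $\varkappa_2$ has bounded partial quotients.*

**Theorem 6.** *Theorems 2–5 remain true when $g$ and $S_n$ are replaced by $g_\tau$ and $S_n^\tau$ in the definitions of the sets.*

We do not know whether $\varkappa_2$ is transcendental or whether its partial quotients are bounded. None of the results depends on the answers.

## 4. Continuants and continued fractions. Lemmas on the derivative

Write $q_n=\langle a_1,\dots,a_n\rangle$, and let an arrow denote reversal. We use the standard relations
$$\langle w\rangle\langle w'\rangle\le\langle ww'\rangle\le2\langle w\rangle\langle w'\rangle,\qquad \varphi^{n-1}\le q_n\le\prod_{i\le n}(a_i+1)\le(1+S_n/n)^n,\tag{2}$$
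$$\langle P,a,R\rangle=\langle P\rangle\langle R\rangle(a+y),\qquad y=[\overleftarrow P]+[R]\in[0,2].\tag{3}$$
For any finite sequence $w=(a_1,\dots,a_n)$ put $\Delta(w)=\Delta_n=2\log q_n-\gamma S_n$. There is an absolute constant $C$ with
$$\Delta(w,j)\le\Delta(w)+C\qquad(j\ge1).\tag{4}$$

Let $I(w)$ be the cylinder of numbers whose expansion begins with $w$. The *slope* of an interval is the increment of $g$ on it divided by its length. The cylinder $I(w)$ has length $\asymp\langle w\rangle^{-2}$, so by (1) its slope is $\asymp e^{\Delta(w)}$.

The next lemma is a variant of the derivative lemmas of [7].

**Lemma 4.1.** *Let $x$ be irrational.*

**(i)** *$g'(x)=0$ if and only if $\Delta_{2t}\to-\infty$.*

**(ii)** *If $g'(x)=+\infty$, then $\Delta_{2t}\to+\infty$. If $\liminf\Delta_{2t}/t>0$, then $g'(x)=+\infty$.*

*Proof.* The necessary conditions follow from the slopes of the cylinders containing $x$. For sufficiency, by continuity we need only consider intervals $J$ with ends $x$ and an irrational $x'\to x$. Let $n$ be the number of initial partial quotients common to $x$ and $x'$. Then $n\to\infty$.

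(i) Up to countably many points, $J$ is a disjoint union of cylinders $I(a_1,\dots,a_m,j)$ with $m\ge n$ and one further interval. That interval lies in a cylinder $I(w)$ with $w=(a_1,\dots,a_n,j)$ and shares an end with it. It is therefore contained in an interval of comparable length which is $I(w)$, or has ends $[w],[w,k]$, or has ends $[w,1],[w,1,k]$. In the last two cases (1) gives a slope $\ll k\varphi^{-k}e^{\Delta(w)}\ll e^{\Delta(w)}$. By (4), the slope of $J$ is $\ll\sup_{m\ge n}e^{\Delta_m}\to0$.

(ii) By (2) and (4), $S_n=O(n)$ and $\Delta_n\gg n$ for large $n$. The cylinders $I(a_1,\dots,a_{n+1},a_{n+2}+1)$ and $I(a_1,\dots,a_{n+2},a_{n+3}+1)$ lie in $I(a_1,\dots,a_{n+1})$ on opposite sides of $x$, so $J$ contains one of them. Hence the slope of $J$ is
$$\gg q_n^2\varphi^{-S_{n+3}}\gg n^{-6}e^{\Delta_{n+3}}\to\infty.\qquad∎$$

**Lemma 4.2.** *Let $Z\subset(0,\infty)^2$ be compact.*

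**(i)** *The set of $x$ for which $\pi(a_1,\dots,a_{2t})$ has a limit point in $Z$ has dimension at most $\max(0,\sup_Zh/\chi)$.*

**(ii)** *Suppose that for infinitely many $t$ there are at least $e^{bt-o(t)}$ words of length $t$ with $\operatorname{dist}(\pi(w),Z)=o(1)$. Then $h\ge b$ at some point of $Z$.*

*Proof.* Let $s$ exceed the bound in (i). Each point of $Z$ has a neighbourhood $O$ with $\sum_{\pi(w)\in O}|I(w)|^s<\infty$, and finitely many of these neighbourhoods cover $Z$. Every $x$ in question lies in infinitely many of the corresponding cylinders, so the set has zero $s$-dimensional measure.

If (ii) failed, finitely many neighbourhoods, each with growth rate less than $b$, would cover $Z$. This contradicts the hypothesis. ∎

By Lemma 4.1, $\liminf\Delta_{2t}/t\le0$ on $\mathcal X_1(\kappa)$ and $\limsup\Delta_{2t}/t\ge0$ on $\mathcal X_2(\kappa)$. By (2), the corresponding limit points of $\pi$ exist and lie in a fixed compact set. Thus, with a negative supremum read as zero,
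$$\dim\mathcal X_1(\kappa)\le\sup_{\kappa'\le\kappa,\ \chi\le\gamma\kappa'}\frac{h(\kappa',\chi)}\chi,\qquad \dim\mathcal X_2(\kappa)\le\sup_{\kappa'\ge\kappa,\ \chi\ge\gamma\kappa'}\frac{h(\kappa',\chi)}\chi.\tag{5}$$

The function $H$ is symmetric, concave, homogeneous of degree one and increasing in each variable. We shall use
$$H(a+s,b)-H(a,b)\le H(s,b),\qquad\sum_{j\le k}\binom Nj\le\binom{N+k}k\le e^{H(k,N)}.\tag{6}$$

## 5. Comparison of continuants

By (2), $M(t,k)$ is superadditive. By (3), changing one $A$ to $B$ in a word over $\{A,B\}$ multiplies the continuant by a factor in $[30/23,17/13]$. The only exception is the last place, where the factor lies in $[30/23,4/3]$. Consequently $\beta$ exists and is concave, $M(t,k)\le t\beta(k/t)$, and all difference quotients of $\beta$ lie in $[\log\frac{30}{23},\log\frac{17}{13}]$.

It follows that
$$F(r)=2\beta(r)-\gamma(13+2r)$$
is Lipschitz, with difference quotients below $-0.42$. Since $\beta(0)=\log\frac{23+\sqrt{525}}2$, we have $0<F(0)<0.012$. So $F$ has a unique zero, which lies in $(0,1/35)$. For the moment let $\rho$ denote this zero and put $\varkappa=13+2\rho$. We check below that $\varkappa=\varkappa_2$.

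Put $\sigma=\beta'_-(\rho)/2$, so that $\nu=\gamma/2-\sigma>0.106$. Define the *deficiency* of a word of length $t$ by
$$D(w)=t\beta(\rho)+\sigma\big(S(w)-\varkappa t\big)-\log\langle w\rangle=\nu\big(\varkappa t-S(w)\big)-\tfrac12\Delta(w).\tag{7}$$
Let $w^\circ$ be obtained from $w$ by replacing each entry of odd index by $7$, and each entry of even index by the nearer of $3$ and $4$.

**Lemma 5.1** (on reduction to two pairs). *There is $c>0$ such that, for every word $w$,*
$$D(w)\ge D(w^\circ)+c\|w-w^\circ\|_1,\qquad D(w^\circ)\ge0.$$

*Proof.* The second inequality follows from $\beta(r)\le\beta(\rho)+2\sigma(r-\rho)$.

By (3), the change $a\to a+1$ adds $\sigma-\log(1+\frac1{a+y})$ to $D$ at an odd index, and $2\sigma-\log(1+\frac1{a+y})$ at an even index. The bounds on $\sigma$ give
$$6.9<(e^\sigma-1)^{-1}<7.1,\qquad3.2<(e^{2\sigma}-1)^{-1}<3.3.$$
Pass from $w$ to $w^\circ$ by unit steps $a\to a+1$ or $a+1\to a$, in three stages.

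1. Raise the entries of odd index that are below $5$ to $5$. Here $a+y\le6$.
2. Bring the entries of even index into $\{3,4\}$. Now $y\le2/5$, so $a+y\le2.4$ when raising and $a+y\ge4$ when lowering.
3. Bring the entries of odd index to $7$. Now $1/5\le y\le2/3$, so $a+y<6.7$ when raising and $a+y\ge7.2$ when lowering.

Every step decreases $D$ by at least a fixed positive amount. ∎

By (7) and Lemmas 5.1 and 4.1, $\liminf S_{2t}/t>\varkappa$ implies $g'(x)=0$. Conversely, for $r<\rho$ a word attaining $M(t,\lfloor rt\rfloor)$ has $\Delta=F(r)t+o(t)>0$. Repeating it periodically gives a point with $g'=+\infty$ and mean $13+2r+O(1/t)$. Hence $\varkappa=\varkappa_2$.

We now identify words over $\{A,B\}$ with products of the matrices
$$A=\begin{pmatrix}22&7\\3&1\end{pmatrix},\qquad B=\begin{pmatrix}29&7\\4&1\end{pmatrix}.$$
The upper left entry of $w$ is $\langle w\rangle$, and $\langle w\rangle\le\operatorname{tr}w\le2\langle w\rangle$. Let $e^{\ell(w)}$ be the larger eigenvalue. Let $\mathbf v(w)=(|w|,k)$, where $k$ is the number of letters $B$.

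Call $\{A,B\}$ a *Farey pair*. If $\{U,V\}$ is a Farey pair, so are $\{U,UV\}$ and $\{V,VU\}$. The members of a Farey pair generate the same group as $A$ and $B$, and their vectors form a basis of $\mathbb Z^2$. By the mediant construction, for each reduced fraction $p/q\in[0,1]$ some member of a Farey pair has vector $(q,p)$.

**Lemma 5.2** (on reflection). *Let $\{U,V\}$ be a Farey pair, $u=\ell(U)$, $v=\ell(V)$, and let $X,Y$ be nonempty words in the symbols $U,V$.*

**(i)** $|\ell(XY)-\ell(X)-\ell(Y)|\ll e^{-u-v}$.

**(ii)** *Suppose $X=U\cdots V$ and $Y=V\cdots U$, and let $\overleftarrow Y$ consist of the symbols of $Y$ in reverse order. Then*
$$\log\frac{\operatorname{tr}X\overleftarrow Y}{\operatorname{tr}XY}\asymp e^{-2u-2v}.$$
*As $\min(u,v)\to\infty$, the left side is $(49+o(1))e^{-2u-2v}$, uniformly in $X$ and $Y$.*

*Proof.* The positive matrices of determinant one with equal diagonal entries are exactly
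$$P(u,c)=\begin{pmatrix}\cosh u&e^c\sinh u\\e^{-c}\sinh u&\cosh u\end{pmatrix},\qquad u>0.$$
Interchanging the diagonal entries of matrices reverses products. So this class is closed under $(P,P')\mapsto PP'P$. It is also closed under square roots.

Conjugation by $\left(\begin{smallmatrix}1&7/2\\0&1\end{smallmatrix}\right)$ takes $A,B$ to $\left(\begin{smallmatrix}23/2&175/4\\3&23/2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}15&56\\4&15\end{smallmatrix}\right)$. The pair $(U,UV)$ is conjugate to $(U,U^{1/2}VU^{1/2})$. By induction, every Farey pair is conjugate to a pair in this class. Also $\det(UV-VU)=-49$, since this holds for $A,B$ and is preserved when $V$ is replaced by $UV$. After a further conjugation we may therefore assume that
$$U=P(u,d/2),\qquad V=P(v,-d/2),\qquad2\sinh d\,\sinh u\,\sinh v=7.$$
Here $u,v>3$. Thus $d\asymp e^{-u-v}$, and $d\sim14e^{-u-v}$ as $\min(u,v)\to\infty$.

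Let the matrices act on $z>0$ by linear fractional maps. In the coordinate $\log z$, the derivative of $P(u,0)$ is
$$\big(\cosh2u+\tfrac12(z+z^{-1})\sinh2u\big)^{-1}\le e^{-2u}.$$
So in this coordinate $U$ and $V$ are increasing contractions with ratios at most $e^{-2u}$ and $e^{-2v}$ and fixed points $d/2$ and $-d/2$. Both preserve $I=\{z:|\log z|\le d/2\}$.

The factor $X_{21}z+X_{22}$ varies on $I$ by a ratio of at most $e^d$, and equals $e^{\ell(X)}$ at the fixed point of $X$ in $I$. These factors multiply under composition. This proves (i), with the bound $2d$.

The fixed points of $X$ are $z_+$ and $-z_-$, where $z_+$ and $z_-$ are the positive fixed points of $X$ and $\overleftarrow X$. The quadratic equation for them gives
$$X_{11}-X_{22}=2\sinh\ell(X)\tanh(d_X/2),\qquad d_X=\log(z_+/z_-).$$
In case (ii) we have $z_+\in U(I)$ and $z_-\in V(I)$. Hence
$$d(1-e^{-2u}-e^{-2v})\le d_X\le d,$$
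and the same bounds hold for $-d_Y$. Finally,
$$\operatorname{tr}X\overleftarrow Y-\operatorname{tr}XY=-(X_{11}-X_{22})(Y_{11}-Y_{22}).$$
Divide by $\operatorname{tr}XY$ and use (i). The quotient is $\asymp d^2$, and is $\sim d^2/4\sim49e^{-2u-2v}$ as $\min(u,v)\to\infty$. ∎

Consider a word with $N_U$ symbols $U$ and $N_V$ symbols $V$, and put $N=N_U+N_V$. Read cyclically, it has $N$ junctions between consecutive symbols. If $k$ of them are of type $VV$, then $k+N_U-N_V$ are of type $UU$. For $N_U,N_V\ge1$, counting the $j=N_V-k$ runs of each symbol shows that the number of such words is
$$\frac Nj\binom{N_V-1}{j-1}\binom{N_U-1}{j-1}=\exp\big(G(N_U,N_V,k)+O(\log N)\big).\tag{8}$$

**Lemma 5.3** (on straightening). *Such a word admits $\min(k,k+N_U-N_V)$ successive reflections of the kind in Lemma 5.2(ii).*

*If $N_U\ge N_V$, these $k$ reflections and a cyclic shift turn it into a word over $\{U,UV\}$. This can be done so that each resulting word comes from at most $2e^{2H(k_0,N)}$ words with $k\le k_0$.*

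*Proof.* Number the junctions $1,\dots,N$, with junction $i$ following the $i$th symbol. Mark the stated number of junctions of each of the types $UU$ and $VV$, taking the leftmost ones.

Choose the leftmost two consecutive marks of different types, reverse the segment between them, and erase these two marks. Up to a cyclic shift and the naming of $U,V$, this is the reflection of Lemma 5.2(ii). Both junctions become mixed, and all other marked junctions keep their positions and types. Repeat until no marks remain.

If $N_U\ge N_V$, no junction $VV$ survives. After a cyclic shift by at most one symbol, the word begins with $U$ and splits into blocks $U$ and $UV$. The permutation performed is determined by the two initial sets of marks and the shift. The count now follows from (6). ∎

Suppose $\mathbf v(w)$ is a nonnegative combination of the vectors of a Farey pair. Then we may straighten $w$ at each step of the path from $\{A,B\}$ to that pair. The result is a word over that pair with the same vector and no smaller trace. In particular, if $\mathbf v(w)=j\mathbf v(W)$ for a member $W$ of the pair, the result is $W^j$. Letting $j\to\infty$ gives the following.

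**Corollary 5.4.** *If $W$ belongs to a Farey pair and $\mathbf v(W)=(q,p)$, then $\ell(W)=q\beta(p/q)$.*

*Remark.* Put $b=\log(1+7/\sqrt{525})$. By (3), changing $A$ to $B$ with $34$ letters $A$ on each side adds $b$ to $\log\langle w\rangle$, up to an error below $10^{-80}$. Corollary 5.4 for $W=A^jB$ gives $\beta'_+(0)=b$. By concavity, $|\beta(r)-\beta(0)-br|<10^{-80}$ on $[0,1/35]$. This yields $\varkappa_2=13.0533\ldots$ and $\nu=0.1073\ldots$ Thus $13\frac2{38}<\varkappa_2<13\frac2{37}$; the denominators in the enclosure in the arXiv version of [7] are larger by one. These numerical values are not used below.

## 6. Proofs of the theorems

### Proof of Theorem 1

Let $p/q\in[0,1]$ be reduced, let $W$ be as in Corollary 5.4, and put $N=13q+2p$. Let $L_j=\varphi^j+(-\varphi)^{-j}$ be the Lucas numbers. We claim that
$$(\operatorname{tr}W)^2-2\ne L_N.\tag{9}$$
Suppose that equality holds.

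*Modulo 7.* Both $A$ and $B$ are lower unitriangular, so $\operatorname{tr}W\equiv2$ and $L_N\equiv2$. The Lucas sequence modulo $7$ has the period
$$2,1,3,4,0,4,4,1,5,6,4,3,0,3,3,6.$$
Hence $16\mid N$. It follows that $q$ is even and $p$ is odd. Also $L_N+2=L_{N/2}^2$, so $\operatorname{tr}W=L_{N/2}$.

*Modulo 2.* The group $SL_2(\mathbb F_2)$ is the symmetric group on three letters. In it $A$ has order $3$ and $B$ has order $2$. Since $p$ is odd, $W$ is a transposition, so its trace is even. Now $L_j$ is even only when $3\mid j$. Hence $3\mid N$, that is, $3\mid q-p$.

*Modulo 3.* The group $PSL_2(\mathbb F_3)$ is the alternating group on four letters. Again $A$ has order $3$ and $B$ has order $2$, so they generate the group. The word $W$ contains $q-p$ letters $A$, so it lies in the normal subgroup of order four. It is not the identity, because together with one other element it generates a noncyclic group. So $W$ has order two, and $\operatorname{tr}W\equiv0\pmod3$.

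But the Lucas sequence has period $8$ modulo $3$, so $L_{N/2}\equiv2\pmod3$. This contradiction proves (9).

Both sides of (9) are integers, and the left side equals $e^{2\ell(W)}+e^{-2\ell(W)}$. Therefore $|e^{2\ell(W)}-\varphi^N|\ge1/2$. Since $F$ is Lipschitz and $F(\rho)=0$,
$$\varphi^{-N}\ll|2\ell(W)-\gamma N|=q|F(p/q)|\ll|q\rho-p|.$$
If $|q\rho-p|\le1$, then $N\le\varkappa_2q+2$, and we obtain the required bound. The remaining cases, including unreduced fractions, follow at once. ∎

### Proof of Theorem 2

The upper bounds follow from Lemmas 4.1 and 4.2(i), together with the positivity proved below. For (iii), note that $\liminf\Delta_{2t}/t\le0\le\limsup\Delta_{2t}/t$ on $E_*(\kappa)$. There $a_n=o(n)$, so consecutive terms of this sequence differ by $o(1)$, and $0$ is a limit point.

For the lower bounds we need auxiliary words. In case (i) there are $c>0$ and, for all large $t$, words $w_\pm$ of length $t$ such that
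$$S(w_\pm)=O(t),\qquad\pm(S(w_\pm)-\kappa t)\ge ct,\qquad\Delta(w_\pm)\ge ct.$$
Indeed, let $w_-$ consist of ones, and let $w_+$ attain $M(t,\lfloor rt\rfloor)$ with $r<\rho$ close to $\rho$.

In case (ii) the same holds with $\Delta(w_\pm)\le-ct$. Take words $(1,\dots,1,j)$ with $S=\kappa_\pm t+O(1)$, where $4<\kappa_-<\kappa<\kappa_+$. They have $\Delta=\gamma(4-\kappa_\pm)t+O(\log t)$.

Let $\chi$ lie in the stated range, with $h=h(\kappa,\chi)\ge0$. Choose a small $s>0$ and then $\delta>0$ much smaller than $cs$. For some arbitrarily large $t$ there are at least $e^{t(h-\delta)}$ words of length $t$ with $|\pi(w)-(\kappa,\chi)|<\delta$. Distribute mass $1-s$ uniformly among them. Divide the remaining mass $s$ between $w_+$ and $w_-$ so that the expectation of $S$ is exactly $\kappa t$. The expectation of $\Delta$ is then at least $cst/2$ in case (i), and at most $-cst/2$ in case (ii).

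Concatenate independent words with this law. Each junction changes $\Delta$ by at most $2\log2$. For large $t$, the strong law of large numbers and Lemma 4.1 show that the resulting number lies almost surely in the required set. The entropy of the law is at least $(1-s)t(h-\delta)$. So, almost surely, the cylinders $I$ given by the initial blocks satisfy
$$\liminf\frac{\log\mathbb P(I)}{\log|I|}\ge\frac{(1-s)(h-\delta)}{\chi+O(s+1/t)}.$$
The partial quotients are bounded, so these cylinders may be used in place of balls in the mass distribution principle. Letting $t\to\infty$ and $\delta,s\to0$ gives the lower bound $h/\chi$.

The construction with $s=1$ uses only $w_+$ and $w_-$, both with positive probability. It shows that the dimension is positive.

In case (iii) both laws are available with $\chi=\gamma\kappa$ and the same $t$. Use them alternately on stretches of rapidly increasing length. The strong law for bounded independent variables gives the same estimates, and now $\liminf\Delta_n/n<0<\limsup\Delta_n/n$ along the ends of blocks. So the resulting number lies almost surely in $E_*(\kappa)$. ∎

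### Proof of Theorem 3

Put $c_0=\log(1+1/\sqrt5)$ and fix a large $R$. Suppose a word of length $t$ consists of ones and $k$ twos, the twos being at mutual distances at least $R$. Since $1+2/\varphi=\sqrt5$, formula (3) gives
$$\log\langle w\rangle=2\gamma t+k(c_0+o_R(1))+O(1),\tag{10}$$
where $o_R(1)\to0$ as $R\to\infty$.

*Upper bound.* We have $h=-\infty$ for $\chi<4\gamma$. By (5), it suffices to count the words with
$$\log\langle w\rangle\le2\gamma t+\tfrac12\gamma\varepsilon(1+\varepsilon)t.$$
Going from left to right, select each entry greater than one whose distance from the previously selected entry, if any, is at least $R$. Lower the selected entries to $2$ and all others to $1$. By (10), for large $t$ the number of selected entries is at most
$$k_0=(1+\varepsilon)(1+o_R(1))\frac{\gamma\varepsilon t}{2c_0}.$$
Hence there are at most $e^{H(k_0,2t)}2^{Rk_0}$ choices for the positions of all entries greater than one.

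Raising an entry from $1$ to $a$ multiplies the continuant by at least $(a+2)/3\ge a^{1/3}$. So the product of all entries is at most some $T=e^{O(\varepsilon t)}$. The number of finite sequences of integers $\ge2$ with product at most $T$ does not exceed
$$T^2\sum_{j\ge0}\Big(\sum_{a\ge2}a^{-2}\Big)^j<3T^2.$$
Thus the exponential growth rate of the number of words is at most
$$(1+o_R(1))\frac\gamma{2c_0}\,\varepsilon\log\frac1\varepsilon+O_R(\varepsilon).\tag{11}$$

*Lower bound.* In a word of ones, place $k=(1-o_R(1))\gamma\varepsilon t/(2c_0)$ twos at positions less than $2t$ and divisible by $R$. By (10), $k$ can be chosen so that $2\log\langle w\rangle\le\gamma(4+\varepsilon)t+O(1)$. Increase the last entry until $S(w)=(4+\varepsilon)t+O(1)$. This adds $O(\log t)$ to $\log\langle w\rangle$.

The number of words obtained has a growth rate of the form (11). By Lemma 4.2(ii), $h(4+\varepsilon,\chi)$ is at least this rate for some $\chi\in[4\gamma,(4+\varepsilon)\gamma]$, and Theorem 2(ii) applies.

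Divide both bounds by $\chi=4\gamma+O(\varepsilon)$. Then let $\varepsilon\to0$ and $R\to\infty$. ∎

### Proof of Theorem 4

Let $\{U_n,V_n\}$ be the Farey pair of the $n$th interval containing $\rho$, labelled so that
$$\xi_n\mathbf v(U_n)+\eta_n\mathbf v(V_n)=(1,\rho).\tag{12}$$
The next pair is $\{U_n,U_nV_n\}$, with coefficients $\xi_n-\eta_n$ and $\eta_n$. Hence
$$\xi_n\le2\xi_{n+1},\qquad\eta_{n+1}\le\eta_n,\qquad Q_{n+1}-Q_n=|U_n|.$$
Since $\rho$ is irrational, $|U_n|,|V_n|\to\infty$ and $\xi_n\to0$. By Corollary 5.4,
$$\ell(U_n)=|U_n|\beta(\rho)+O(\xi_n),\qquad\ell(V_n)=|V_n|\beta(\rho)+O(\xi_n).\tag{13}$$
Put
$$J_n=49\varphi^{-\varkappa_2Q_n},\qquad\theta_n=\nu\varepsilon/J_n,\qquad H_n=H(\xi_n,\eta_n).$$
Recall that $2\beta(\rho)=\gamma\varkappa_2$. By Lemma 5.2, a reflection at level $n$ increases the logarithm of the trace by an amount $\asymp J_n$. This amount is $(1+o(1))J_n$ as $n\to\infty$.

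The function $G(\xi,\eta,s)$ is concave in $s$. It equals $H(\eta,\xi-\eta)$ at $s=0$ and attains its maximum $H(\xi,\eta)$ at $s=\eta^2/(\xi+\eta)$. So $\Phi_n$ is concave and nondecreasing, and
$$\Phi_n(0)=H_{n+1},\qquad\Phi_n(\theta)=H_n\ \ (\theta\ge\eta_n),\qquad\Phi_n(\theta)-\Phi_n(0)\le2H(\theta,\xi_n).\tag{14}$$
The last inequality follows from (6).

**Lemma 6.1** (on the dominant level). *Fix $K\ge2$. For small $\varepsilon$, let $m$ be the largest index with $\theta_m<K\eta_m$, and put $\Omega=H(\theta_m,\xi_m)$. Then $m\to\infty$ as $\varepsilon\to0$, and:*

**(i)** $\Omega\le3K\Phi_m(\theta_m)$;

**(ii)** *$H(\zeta\theta_m,\xi_m)\ll_K\sqrt\zeta\,\Omega$ for $0<\zeta\le1$;*

**(iii)** $\sum_{n<m}H(\theta_n,\xi_n)=o(\Omega)$;

**(iv)** $\Phi_m(\theta_m)\le\Psi(\varepsilon)\le(1+o(1))\Phi_m(\theta_m)$.

*Proof.* For each fixed $n$ we have $\theta_n\to0$, so $m\to\infty$.

(i) If $\xi_m\ge2\eta_m$, then $\Phi_m(0)\ge H(\theta_m/K,\xi_m/2)\ge\Omega/K$. Otherwise take $s=\theta_m/(3K)$. Then $\eta_m-s\ge\xi_m/3$, and $\Phi_m(\theta_m)\ge H(s,\xi_m/3)\ge\Omega/(3K)$.

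(ii) Use $\theta_m<K\xi_m$ together with
$$\theta\log(1+\xi/\theta)\le H(\theta,\xi)\le\theta+\theta\log(1+\xi/\theta).$$

(iii) Since $Q_{n+1}-Q_n\to\infty$, we have $\min_{1\le j\le m}(Q_m-Q_{m-j})/j\to\infty$. So $\theta_{m-j}\le\zeta^j\theta_m$ for all $1\le j\le m$, with $\zeta=o(1)$. Also $\xi_{m-j}\le2^j\xi_m$. By (ii), the sum is $\ll_K\Omega\sum_{j\ge1}(2\sqrt\zeta)^j=o(\Omega)$.

(iv) By (14), the terms of $\Psi$ with $n\ge m$ telescope to $\Phi_m(\theta_m)$. By (14) and (iii), the others contribute $o(\Omega)$. Now apply (i). ∎

In the rest of the proof, $t$ is large in terms of $\varepsilon$. The symbol $o(t)$ refers to $t\to\infty$, and all other $o$-symbols refer to $\varepsilon\to0$.

*Upper bound.* Take $K=2$. Let $\kappa'\ge\varkappa_2-\varepsilon$, $\chi\ge\gamma\kappa'$ and $h(\kappa',\chi)\ge0$. From (7) and $D\ge0$ we get $0\le\chi-\gamma\kappa'\le2\nu(\varkappa_2-\kappa')$. Hence
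$$\kappa'=\varkappa_2+O(\varepsilon),\qquad\chi=\gamma\varkappa_2+O(\varepsilon).\tag{15}$$
Words of length $t$ with $\pi(w)$ sufficiently close to $(\kappa',\chi)$ satisfy $D(w)\le(1+\varepsilon)\nu\varepsilon t$. We count them in three steps.

1) By Lemma 5.1, $\|w-w^\circ\|_1\ll\varepsilon t$. There are at most $\binom{4t+k}k$ vectors in $\mathbb Z^{2t}$ with $\|\cdot\|_1\le k$. Since $\theta_0\asymp\varepsilon$, each $w^\circ$ comes from at most $\exp O(tH(\theta_0,\xi_0))$ words $w$.

Fix the vector $\mathbf v(w^\circ)=t(1,\rho+O(\varepsilon))$; there are at most $t+1$ choices. Its coordinates in the basis $\mathbf v(U_n),\mathbf v(V_n)$ are
$$t\big(\xi_n+O(\varepsilon Q_n)\big),\qquad t\big(\eta_n+O(\varepsilon Q_n)\big).\tag{16}$$
We have $\varepsilon Q_m=\theta_mJ_mQ_m/\nu=o(\theta_m)$ and $\theta_m<2\eta_m$. So for $n\le m$ both coordinates are positive, and their sum is at most $3\xi_nt$.

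2) Straighten $w^\circ$ at the levels $0,\dots,m-1$. All words with this vector have nonnegative deficiency. Hence any succession of reflections increases the logarithm of the trace by at most
$$D(w^\circ)+\log2\le(1+2\varepsilon)\nu\varepsilon t.\tag{17}$$
In particular, $O(\theta_nt)$ reflections occur at level $n$. By Lemma 5.3, step 1 and Lemma 6.1(iii), each resulting word over $\{U_m,V_m\}$ comes from at most
$$2^m\exp O\Big(t\sum_{n<m}H(\theta_n,\xi_n)\Big)=\exp\big(t\cdot o(\Omega)\big)$$
words $w$.

3) Let the resulting word have parameters $N_U,N_V,k$ as in (8). It admits $\min(k,k+N_U-N_V)$ further reflections, and $N_U-N_V\ge-t\cdot o(\theta_m)$ by (16). So (17) gives $k\le(1+o(1))\theta_mt$.

Thus $(N_U,N_V,k)/t$ is within $o(\theta_m)$ of $(\xi_m,\eta_m,s)$, where $s=\min(k/t,\theta_m,\eta_m)$. By (6) and Lemma 6.1(ii),
$$G(N_U,N_V,k)\le t\big(\Phi_m(\theta_m)+o(\Omega)\big).$$

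Summing (8) over $k$ and using Lemma 6.1(i) and (iv), we obtain $h(\kappa',\chi)\le(1+o(1))\Psi(\varepsilon)$, uniformly in $\kappa'$ and $\chi$. By (5) and (15),
$$\dim\mathcal X_2(\varkappa_2-\varepsilon)\le(1+o(1))\frac{\Psi(\varepsilon)}{\gamma\varkappa_2}.$$

*Lower bound.* Fix $0<\delta<1/4$ and take $K=1/\delta$. Let $s$ attain the maximum defining $\Phi_m((1-3\delta)\theta_m)$; note that $s<\eta_m$. Consider all words $w$ over $\{U_m,V_m\}$ with
$$(N_U,N_V,k)=(\lfloor\xi_mt\rfloor,\lfloor\eta_mt\rfloor,\lfloor st\rfloor).$$
By (8) and the concavity of $\Phi_m$, their number is at least
$$\exp\big((1-3\delta)\Phi_m(\theta_m)t-o(t)\big).$$
Their common vector is $t(1,\rho)+O_\varepsilon(1)$.

Fix $n>m$. For large $t$ we can straighten $w$ up to level $n$. At level $m$ the logarithm of the trace increases by at most
$$(1+o(1))J_mst\le(1-3\delta+o(1))\nu\varepsilon t.$$
At a level $j>m$ there are at most $\eta_jt+O_n(1)$ reflections. Since $J_{j+1}/J_j\to0$ and $m$ is maximal,
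$$\sum_{j>m}\eta_jJ_j\le(1+o(1))\eta_{m+1}J_{m+1}\le(1+o(1))\delta\nu\varepsilon.$$
So for small $\varepsilon$ the total increase is at most $(1-\delta)\nu\varepsilon t+O_n(1)$.

By Lemma 5.2(i), (12) and (13), the logarithm of the final trace is at least
$$t\big(\beta(\rho)-O(\xi_n+\sqrt{J_n})\big)-O_n(1).$$
As $n$ is arbitrary, it follows that, uniformly in $w$,
$$\Delta(w)\ge-2(1-\delta)\nu\varepsilon t-o(t).$$

Since $F'_-(\rho)=-4\nu$, there is $r<\rho$, depending only on $\delta$, with $F(r)\ge4(1-\delta)\nu(\rho-r)$. Append to each $w$ a fixed word $w'$ attaining $M(t',\lfloor rt'\rfloor)$, where
$$t'=\Big\lfloor\frac{\varepsilon t}{2(\rho-r)-\varepsilon}\Big\rfloor.$$
Then $\Delta(w')=F(r)t'+o(t)\ge2(1-\delta)\nu\varepsilon t-o(t)$. Therefore
$$\Delta(ww')\ge-o(t),\qquad S(ww')=(\varkappa_2-\varepsilon)|ww'|+o(t),\qquad|ww'|=(1+O_\delta(\varepsilon))t.$$
Lemma 4.2(ii), Theorem 2(i), (15) and Lemma 6.1(iv) now give
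$$\dim E_\infty(\varkappa_2-\varepsilon)\ge(1-3\delta-o(1))\frac{\Psi(\varepsilon)}{\gamma\varkappa_2}.$$
Since $\delta$ is arbitrary and $E_\infty(\kappa)\subset\mathcal X_2(\kappa)$, the theorem follows. ∎

### Proof of Theorem 5

Write $\varepsilon=\varphi^{-\varkappa_2\Lambda}$. Then $\theta_n=\frac\nu{49}\varphi^{\varkappa_2(Q_n-\Lambda)}$, and Theorem 4 gives $f(\varepsilon)\log(1/\varepsilon)\sim\Lambda\Psi(\varepsilon)$.

If $Q_n\ge\Lambda+1$, then $\theta_j>1$ for all $j\ge n$. If $Q_j<\Lambda-\log\Lambda$, then $\theta_j<\Lambda^{-6}$. Using (14), the bound $H(\theta,1)\ll\sqrt\theta$ and the at least geometric growth of $\theta_j$, we obtain
$$\Psi(\varepsilon)\ge H_n\quad\text{whenever }Q_n\ge\Lambda+1,\tag{18}$$
$$\Psi(\varepsilon)\le H_n+O(\Lambda^{-3})\quad\text{for the first }n\text{ with }Q_n\ge\Lambda-\log\Lambda.\tag{19}$$
By (12), $\eta_n<1/Q_n<\xi_n$. With $y_n=\xi_n/\eta_n$, this gives
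$$H(1,1/y_n)\le Q_nH_n\le H(y_n,1).\tag{20}$$

(i) The upper bound follows from (19) and $H_n\le H(1,1/Q_n)\sim Q_n^{-1}\log Q_n$.

For the lower bound, Lemma 6.1 with $K=2$ gives $\Psi\gg\Omega\gg\theta_m$ and $\Psi\ge H_{m+1}\ge\eta_{m+1}$. Here $\eta_{m+1}=|q\rho-p|$ for some $q\le Q_m$. By Theorem 1,
$$\Psi^2\gg\theta_m\varphi^{-\varkappa_2Q_m}\gg\varepsilon.$$

(ii) The equality follows from (19) and from (18) with $\Lambda=Q_n-1$. If $y_n>2$, then $y_{n+1}=y_n-1$, so $y_n<2$ infinitely often. By (20), the upper limit is at least $H(1,\frac12)=\frac12\log\frac{27}4$.

(iii) The pairs $(\xi_n,\eta_n)$ are produced by the subtractive Euclidean algorithm applied to $(1-\rho,\rho)$. So $y_n$ is bounded exactly when $\rho$, or equivalently $\varkappa_2$, has bounded partial quotients. In that case (18)–(20) and $Q_{n+1}<2Q_n$ give $\Psi\asymp1/\Lambda$.

Otherwise take $y_n$ large and put $j=\lceil y_n/2\rceil$. Then $U_{n+j}=U_n$, $V_{n+j}=U_n^jV_n$ and $y_n/2-1\le y_{n+j}\le j$. Thus $\eta_{n+j}|V_{n+j}|>\xi_{n+j}|U_{n+j}|$, and (12) gives $\eta_{n+j}Q_{n+j}>1/2$. Consequently
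$$Q_{n+j}H_{n+j}\ge\tfrac12H(y_{n+j},1)\ge\tfrac12\log y_{n+j},$$
and the upper limit in (ii) is infinite. ∎

### Proof of Theorem 6

The number $1-[a_1,a_2,\dots]$ equals $[1,a_1-1,a_2,\dots]$ if $a_1>1$, and $[a_2+1,a_3,\dots]$ if $a_1=1$. Hence $S_n^\tau(x)=S_{n\pm1}(1-x)+O(1)$. Since $S_n$ increases, the upper and lower limits of $S_n/n$ are the same along even and along odd $n$. As $g_\tau(x)=1-g(1-x)$, the isometry $x\mapsto1-x$ maps each set defined for $g$ onto the corresponding set for $g_\tau$. ∎
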